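\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ut}{\underline{t}}
\newcommand{\us}{\underline{s}}

\begin{document}

\title[A short proof of cancellation in GK-dimension one]
{A short proof of cancellation for prime algebras of
Gelfand-Kirillov dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lezama-Wang-Zhang that affine
prime algebras of Gelfand-Kirillov dimension one over an algebraically
closed field are strongly cancellative.
\end{abstract}

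\maketitle

\section*{Introduction}

This note revisits \cite{LWZ}, in which Lezama-Wang-Zhang extended the
work of Bell-Zhang \cite{BZ} on the Zariski cancellation problem from
noncommutative domains to algebras with zero divisors.

All algebras are unital and defined over a fixed commutative domain,
which we write as $\Bbbk$ when it is required to be a field.
{\it Affine} means finitely generated as an algebra, and $Z(A)$ is the
center of $A$. One calls $A$ {\it strongly cancellative} if
$A[t_1,\dots,t_n]\cong B[s_1,\dots,s_n]$ forces $A\cong B$, whatever
the algebra $B$ and the number $n$ of central variables, and
{\it cancellative} if this holds for $n=1$. Abhyankar-Eakin-Heinzer
\cite{AEH} showed that coordinate rings of irreducible affine curves
are strongly cancellative. The analogous statement for surfaces is
false, see \cite[Example 1.3]{LWZ}.

Our main aim is a simpler proof of the noncommutative version of the
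theorem on curves. This is \cite[Theorem 0.6]{LWZ}, which we state in
the sharper form of \cite[Theorem 4.12]{LWZ}. The terms in part (2) are
explained in Definition \ref{def1.1}.

\begin{theorem}
\label{thm0.1}
Suppose that $\Bbbk$ is algebraically closed and that the
$\Bbbk$-algebra $A$ is affine, prime and of GK-dimension one.
\begin{enumerate}
\item[(1)]
$A$ is strongly cancellative.
\item[(2)]
Unless $A\cong M_d(\Bbbk[x])$ for some $d$, it is also strongly
$Z$-retractable and strongly detectable.
\end{enumerate}
\end{theorem}

The proof in \cite{LWZ} starts from the theorem of Small-Warfield
\cite{SW} that $A$ is a finite module over its center. It then divides
into three cases, each with its own tools. The case
$Z(A)\not\cong\Bbbk[x]$ rests on the commutative theorem of \cite{AEH}.
If $Z(A)\cong \Bbbk[x]$ and $A$ is not Azumaya, one follows the
non-Azumaya locus (or, in characteristic zero, the discriminant) through
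polynomial extensions. The remaining case uses Morita theory and the
computation of the Brauer group of $\Bbbk[x]$ by Auslander-Goldman
\cite{AG}. The Morita version of the theorem, due to Lu-Wu-Zhang
\cite[Theorem 5.8]{LuWZ}, goes through the same three cases.
Bell-Hamidizadeh-Huang-Venegas \cite[Theorem 1.1]{BHHV} use locally
nilpotent derivations to prove a related result, for domains in
characteristic zero and $n=1$.

We keep the Small-Warfield theorem and replace the three cases by one
computation. If an isomorphism of polynomial extensions does not carry
$Z(A)$ into $Z(B)$, then the theorems of L\"uroth and Tsen place $A$
inside $M_d(\Bbbk[x])$. Every matrix in $M_d(\Bbbk[x])$ is multiplied
into $A[t_1,\dots,t_n]$ by some nonzero element of $Z(B)$. The
coefficients of this element, as a polynomial in the $t_i$, generate
the unit ideal of $Z(A)$, so the matrix was already in $A$.

No Azumaya algebras, Brauer groups of rings, discriminants or
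derivations occur. Nor do we assume the commutative theorem: over an
algebraically closed field it comes out as the case $d=1$. The use of
L\"uroth's theorem and normalization in this problem goes back to
\cite{AEH}, and Tsen's theorem also underlies the Brauer group
computation quoted in \cite{LWZ}. What appears to be new is the
denominator argument, Steps 3 and 4 of Proposition \ref{pro2.1}.

Our second aim is to recover the other cancellation theorems announced
in \cite{LWZ} from the same two preliminary lemmas. The next result is
\cite[Theorems 0.4 and 4.7]{LWZ}. There oriented cycles are handled by
Theorem \ref{thm0.1} and an extension of the base field; here they are
handled directly.

\begin{theorem}
\label{thm0.2}
Over any field $\Bbbk$, the path algebra of a finite quiver $Q$ is
strongly cancellative. It is strongly detectable if no connected
component of $Q$ consists of one vertex with one loop.
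\end{theorem}

The last result contains \cite[Theorem 0.2 and Corollary 0.3]{LWZ},
without the Hopfian hypothesis made there. As Tang-Zhang-Zhao pointed
out \cite[Corollary 0.6 and Remark 2.3]{TZZ}, it follows from work of
Brewer-Rutter \cite{BR}. We include it for completeness and claim no
novelty for it.

\begin{theorem}
\label{thm0.3}
If $Z(A)$ has Krull dimension zero, then $A$ is strongly detectable and
strongly cancellative. This applies whenever $Z(A)$ is artinian or $A$
is left or right artinian.
\end{theorem}

Section 1 fixes notation, lists the results we quote and proves the two
lemmas. Theorem \ref{thm0.1} is proved in Section 2, and Theorems
\ref{thm0.2} and \ref{thm0.3} in Section 3. Section 4 comments on the
hypotheses.

\section{Definitions and preliminaries}
\label{sec1}

We treat an isomorphism of polynomial extensions as an identification.
Writing $\ut=(t_1,\dots,t_n)$ and $\us=(s_1,\dots,s_n)$, we use the
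following notation in all that follows:
\begin{gather*}
R=A[\ut]=B[\us],\qquad C=Z(A),\qquad D=Z(B),\\
Z=Z(R)=C[\ut]=D[\us].
\end{gather*}
For a subring $E$ of $R$, we let $E\{\ut\}$ be the subring generated by
$E$ and the $t_i$.

\begin{definition} \cite[Definitions 2.5 and 3.1]{LWZ}
\label{def1.1}
The algebra $A$ is
\begin{enumerate}
\item[(1)]
{\it strongly $Z$-retractable} if $C=D$ for every such identification;
\item[(2)]
{\it strongly detectable} if $R=B\{\ut\}$ for every such identification.
\end{enumerate}
\end{definition}

Beyond basic algebra, such as the Nullstellensatz and lying over, we
quote only the following three results.

\begin{theorem}
\label{thm1.2}
Let $\Bbbk$ be a field.
\begin{enumerate}
\item[(1)]
{\rm (Small-Warfield \cite{SW})}
An affine prime $\Bbbk$-algebra of GK-dimension one is a finite module
over its center, and the center is an affine domain of Krull dimension
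one.
\item[(2)]
{\rm (Tsen, see \cite[Section 6.2]{GS})}
If $\Bbbk$ is algebraically closed and $K$ is a function field in one
variable over $\Bbbk$, then every finite dimensional central simple
$K$-algebra is a matrix algebra over $K$.
\item[(3)]
{\rm (L\"uroth, see \cite[Section 8.14]{Ja})}
Every field $K$ with $\Bbbk\subsetneq K\subseteq\Bbbk(u)$ is a rational
function field $\Bbbk(x)$.
\end{enumerate}
\end{theorem}

Both lemmas below are classical, and we supply their proofs. The first
is essentially \cite[Lemma 1]{BR}. For the second, compare
\cite{AEH, Ea}.

\begin{lemma}
\label{lem1.3}
If $Z=D\{\ut\}$, in particular if $C\subseteq D$, then $R=B\{\ut\}$ and
$A\cong B$.
\end{lemma}

\begin{proof}
Express the $t_i$ as polynomials in $\us$, and the $s_i$ as polynomials
in $\ut$, with coefficients in $D$. These finitely many coefficients
generate a noetherian subring $D_0$ of $D$. The substitution
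$s_i\mapsto t_i$ is a surjective endomorphism of the noetherian ring
$D_0[\us]$, hence an automorphism. Applying $B\otimes_{D_0}-$, we get
an automorphism of $R$ that fixes $B$ and sends $s_i$ to $t_i$. So
$R=B\{\ut\}$ and $B\cong R/(\us)\cong R/(\ut)\cong A$.
\end{proof}

\begin{lemma}
\label{lem1.4}
Let $E$ be a commutative affine $\Bbbk$-domain of Krull dimension one,
with fraction field $K$. Suppose that the image of some algebra map
$E\to\Bbbk[u_1,\dots,u_m]$ contains a nonconstant polynomial. Then
$K=\Bbbk(x)$ for an element $x$ such that $E\subseteq\Bbbk[x]$ and $x$
is integral over $E$.
\end{lemma}

\begin{proof}
Substituting $u_i\mapsto u^{N^i}$ with $N$ large, we obtain a map
$E\to\Bbbk[u]$ whose image still contains a nonconstant polynomial. Its
kernel is prime but not maximal, hence zero. So we may assume
$E\subseteq\Bbbk[u]$. By L\"uroth's theorem $K=\Bbbk(x)$, where $x=p/q$
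with $p,q\in\Bbbk[u]$ coprime. Replacing $x$ by $1/(x-x(\infty))$ if
necessary, we have $\deg p>\deg q$.

Let $c\in E$ and write $f(x)=c\,g(x)$ with $f,g$ coprime polynomials.
Suppose that $g$ has a root $\lambda\in\overline{\Bbbk}$. The
nonconstant polynomial $p-\lambda q$ has a root
$\mu\in\overline{\Bbbk}$, and $q(\mu)\neq0$ as $p,q$ are coprime. Then
$x(\mu)=\lambda$ and $f(\lambda)=c(\mu)g(\lambda)=0$, a contradiction.
So $g$ is constant, and $E\subseteq\Bbbk[x]$. Since $E$ contains a
nonconstant polynomial in $x$, the element $x$ is integral over $E$.
\end{proof}

\section{Only matrix algebras can move their centers}
\label{sec2}

In this section $\Bbbk$ and $A$ are as in Theorem \ref{thm0.1}. Then $R$
is affine and prime of GK-dimension $n+1$, so $B$ is affine and prime
of GK-dimension one. Thus Theorem \ref{thm1.2}(1) applies to both $A$
and $B$.

Let $K$, $L$ and $F=K(\ut)=L(\us)$ be the fraction fields of $C$, $D$
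and $Z$. Nonzero central elements of a prime ring are regular, so $R$
embeds in its central localization $RF$, and all computations take
place there. The algebra $AK$ is prime and finite dimensional over its
center $K$, hence simple, and likewise for $BL$. From
$R=A\otimes_C Z=B\otimes_D Z$ we get
$$RF=AK\otimes_K F=BL\otimes_L F.$$
Hence Tsen's theorem gives $AK\cong M_d(K)$ and $BL\cong M_d(L)$, with
the same integer $d$.

\begin{proposition}
\label{pro2.1}
If $C\not\subseteq D$, then $A\cong M_d(\Bbbk[x])$.
\end{proposition}

\begin{proof}
Put $S=L[\us]$, so that $Z\subseteq S\subseteq RL$.

\smallskip
{\it Step 1: the element $x$.}
Some element of $C\subseteq D[\us]$ has a nonzero coefficient $b\in D$
at a nonconstant monomial. By the Nullstellensatz there is an algebra
map $D\to\Bbbk$ that does not kill $b$. Applying Lemma \ref{lem1.4} to
$C\subseteq D[\us]\to\Bbbk[\us]$, we find $x$, integral over $C$, with
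$C\subseteq\Bbbk[x]$ and $K=\Bbbk(x)$. Moreover
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
\Bbbk[x][\ut]\subseteq S \qquad\text{and}\qquad x\notin L.
\end{equation}
The first assertion holds because $S$ contains $C[\ut]$ and is
integrally closed in $F$. The second holds because $x\in L$ would give
$C\subseteq L\cap D[\us]=D$.

\smallskip
{\it Step 2: we may assume $A\subseteq M_d(\Bbbk[x])$.}
This is the usual lattice argument for orders, compare
\cite[Section 21]{Re}. Let $AK\cong M_d(K)$ act on $K^d$. As $A$ is a
finite $C$-module, $A\cdot\Bbbk[x]^d$ is a finitely generated
$\Bbbk[x]$-submodule of $K^d$ that spans $K^d$. It is therefore free of
rank $d$, and it is stable under $A$. Use a basis of it to identify
$AK$ with $M_d(K)$, and so $RF$ with $M_d(F)$. Then
$A\subseteq M_d(\Bbbk[x])$.

\smallskip
{\it Step 3: $RL=M_d(S)$.}
Step 2 and \eqref{E2.1.1} give $R=A[\ut]\subseteq M_d(S)$, whence
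$RL\subseteq M_d(S)$. Let $e_{ij}$ be the matrix units of
$BL\cong M_d(L)$. They lie in $RL$ and form an $F$-basis of
$RF=M_d(F)$. Write a given $m\in M_d(S)$ as $\sum_{i,j} a_{ij}e_{ij}$
with $a_{ij}\in F$. The scalar matrix
$$a_{ij}\cdot 1=\sum_{l=1}^d e_{li}\,m\,e_{jl}$$
belongs to $M_d(S)$, since every factor on the right does. So
$a_{ij}\in S\subseteq RL$, and $m\in RL$.

\smallskip
{\it Step 4: $A=M_d(\Bbbk[x])$.}
Let $m\in M_d(\Bbbk[x])$. By Step 3, $m\in RL$, so
$\delta m\in R=A[\ut]$ for some nonzero $\delta\in D$. Expand
$\delta=\sum_\alpha c_\alpha\ut^\alpha$ with $c_\alpha\in C$. Comparing
coefficients in $M_d(K)[\ut]$ gives
$$c_\alpha m\in A\quad\text{for all }\alpha.$$
It is now enough to show that the $c_\alpha$ generate the unit ideal of
$C$. If they do not, then by lying over they belong to a maximal ideal
$(x-\lambda)$ of $\Bbbk[x]$, where $\lambda\in\Bbbk$. Then $x-\lambda$
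divides $\delta$ in $\Bbbk[x][\ut]$, and hence in $S=L[\us]$. But
$\delta$ is a nonzero constant of $L[\us]$, so $x-\lambda\in L$. This
contradicts \eqref{E2.1.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
(1) If one of $C$ and $D$ contains the other, then $A\cong B$ by Lemma
\ref{lem1.3} and symmetry. Otherwise Proposition \ref{pro2.1} applies
to both algebras, and $A\cong M_d(\Bbbk[x])\cong B$.

(2) If $A$ is not a matrix algebra over $\Bbbk[x]$, then by (1) neither
is $B$. Proposition \ref{pro2.1} gives $C\subseteq D$ and
$D\subseteq C$, and Lemma \ref{lem1.3} gives $R=B\{\ut\}$.
\end{proof}

\section{Applications to path algebras and zero-dimensional centers}
\label{sec3}

This section does not depend on Section 2. The computation of the
center in the first proof is a condensed form of the one in
\cite[Lemma 4.4]{LWZ}. The idea of locating the center through the
divisors of a distinguished element is taken from
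\cite[Proposition 4.10]{LWZ}; we obtain that element from the
commutator ideal.

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Let $A=\Bbbk Q$, let $e\in C$ be the idempotent of a connected
component, and let $e'\in D$ be its constant term in $D[\us]$. The
idempotents $e(1-e')$ and $e'(1-e)$ have zero constant term, so they
vanish, and $e=e'\in D$. Thus $Re=(Ae)[e\ut]=(Be)[e\us]$. Working one
component at a time, we may assume that $Q$ is connected. By Lemma
\ref{lem1.3} we may also assume that $C\neq\Bbbk$.

The center $C$ is graded by path length, with degree zero part $\Bbbk$.
Let $z\in C$ be any nonzero homogeneous element of positive degree. It
commutes with the vertex idempotents $e_i$, so $z=\sum z_i$ with
$z_i\in e_iAe_i$. Composing paths from left to right, we have
\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
z_ia=az_j\quad\text{for each arrow } a\colon i\to j.
\end{equation}
By connectedness every $z_i$ is nonzero. By \eqref{E3.0.1}, all paths
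in $z_i$ begin with $a$ and all paths in $z_j$ end with $a$. So exactly
one arrow leaves and exactly one arrow enters each vertex, and $Q$ is
an oriented cycle, say of length $v$. The sum $w$ of the $v$ closed
paths of length $v$ is central. Each $z_i$ is a scalar multiple of
$e_iw^r$, where $rv=\deg z$, and \eqref{E3.0.1} makes these scalars
equal. Hence $C=\Bbbk[w]$.

Suppose $v\geq2$, and write $J(-)$ for the ideal generated by all
commutators. An arrow $a\colon i\to j$ equals $e_ia-ae_i$, and $A$ is
commutative modulo the arrows, so $J(A)$ is the arrow ideal.
Intersecting $J(A)[\ut]=J(R)=J(B)[\us]$ with $Z$, we obtain
$$wZ=(D\cap J(B))[\us].$$
So $w$ divides a nonzero element of $D$ in the domain $D[\us]$, and
therefore $w\in D$. Thus $C\subseteq D$, and Lemma \ref{lem1.3} applies.

Suppose $v=1$. Then $A=\Bbbk[w]$, and $B=D$ is a one-dimensional affine
subalgebra of the polynomial ring $R$. Lemma \ref{lem1.4} gives
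$D\subseteq\Bbbk[x]$, with $x$ integral over $D$ and in the fraction
field $L$ of $D$. Since $R$ is integrally closed,
$x\in L\cap D[\us]=D$. So $B=\Bbbk[x]\cong A$.
\end{proof}

The next argument follows Brewer-Rutter \cite{BR}, see also
\cite[Lemma 1.5]{TZZ}.

\begin{proof}[Proof of Theorem \ref{thm0.3}]
For a prime ideal $\mathfrak p$ of $D$, the image of $C$ in
$(D/\mathfrak p)[\us]$ is a zero-dimensional domain, that is, a field.
Its nonzero elements are units, so they are constants. Therefore
$C\subseteq D+NZ$, where $N$ is the nilradical of $D$, and so
$Z=E+NZ$ with $E=D\{\ut\}$. Choose a finitely generated ideal
$I\subseteq N$ of $D$ such that the subring $E+IZ$ contains every
$s_i$. Then
$$Z=E+IZ=E+I^2Z=\cdots=E,$$
because $I$ is nilpotent. Lemma \ref{lem1.3} now proves the first
assertion.

A commutative artinian ring has dimension zero. Suppose that $A$ is
left or right artinian and let $c\in C$. The chain of ideals $Ac^m$
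stabilizes, so some power $b$ of $c$ satisfies $b=ab^2$ with $a\in A$.
For $r\in A$ we have
$$(ab)r=arab^2=(ab^2)ra=r(ab),$$
and consequently $(a^2b)r=ar(ab)=(ab)ra=r(a^2b)$. Hence
$b=(a^2b)b^2\in Cb^2$. So $c$ becomes zero or a unit modulo every prime
ideal of $C$, and $C$ has dimension zero.
\end{proof}

\section{Examples and remarks}
\label{sec4}

\begin{example}
\label{ex4.1}
Let $\Bbbk$ be algebraically closed.
\begin{enumerate}
\item[(1)]
The exception in Theorem \ref{thm0.1}(2) is needed. For
$A=M_d(\Bbbk[x])$ and $B=M_d(\Bbbk[t])$ we have $A[t]=B[x]$, while
$C\neq D$ and $B\{t\}=B$.
\item[(2)]
The algebras
$$\Bbbk[x^2,x^3]\qquad\text{and}\qquad
\begin{pmatrix}\Bbbk[x]&x\Bbbk[x]\\ \Bbbk[x]&\Bbbk[x]\end{pmatrix}$$
fall under different cases of the proof in \cite{LWZ}: the first has a
singular center, and the second is not Azumaya. Step 4 of Proposition
\ref{pro2.1} treats them alike, as orders properly contained in some
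$M_d(\Bbbk[x])$.
\end{enumerate}
\end{example}

\begin{remark}
\label{rem4.2}
We used that $\Bbbk$ is algebraically closed to apply Tsen's theorem,
to find the map $D\to\Bbbk$ in Step 1, and to describe the maximal
ideals of $\Bbbk[x]$ in Step 4. Some hypothesis on the field is
necessary. By \cite[Theorem 1.1]{BHHV}, in every positive
characteristic there is a field admitting a non-cancellative affine
domain of GK-dimension one.
\end{remark}

\begin{thebibliography}{BHHV}

\bibitem[AEH]{AEH}
S.S. Abhyankar, P. Eakin and W. Heinzer,
\emph{On the uniqueness of the coefficient ring in a polynomial ring},
J. Algebra {\bf 23} (1972), 310--342.

\bibitem[AG]{AG}
M. Auslander and O. Goldman,
\emph{The Brauer group of a commutative ring},
Trans. Amer. Math. Soc. {\bf 97} (1960), 367--409.

\bibitem[BHHV]{BHHV}
J. Bell, M. Hamidizadeh, H. Huang and H. Venegas,
\emph{Noncommutative analogues of a cancellation theorem of Abhyankar,
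Eakin, and Heinzer}, arXiv:1909.04023.

\bibitem[BZ]{BZ}
J. Bell and J.J. Zhang,
\emph{Zariski cancellation problem for noncommutative algebras},
arXiv:1601.04625.

\bibitem[BR]{BR}
J.W. Brewer and E.A. Rutter,
\emph{Isomorphic polynomial rings},
Arch. Math. (Basel) {\bf 23} (1972), 484--488.

\bibitem[Ea]{Ea}
P. Eakin,
\emph{A note on finite dimensional subrings of polynomial rings},
Proc. Amer. Math. Soc. {\bf 31} (1972), 75--80.

\bibitem[GS]{GS}
P. Gille and T. Szamuely,
\emph{Central Simple Algebras and Galois Cohomology},
Cambridge University Press, 2006.

\bibitem[Ja]{Ja}
N. Jacobson,
\emph{Basic Algebra II}, second edition, W.H. Freeman, 1989.

\bibitem[LWZ]{LWZ}
O. Lezama, Y.-H. Wang and J.J. Zhang,
\emph{Zariski cancellation problem for non-domain noncommutative
algebras}, arXiv:1711.08071.

\bibitem[LuWZ]{LuWZ}
D.-M. Lu, Q.-S. Wu and J.J. Zhang,
\emph{Morita cancellation problem}, arXiv:1804.01888.

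\bibitem[Re]{Re}
I. Reiner,
\emph{Maximal Orders}, Academic Press, 1975.

\bibitem[SW]{SW}
L.W. Small and R.B. Warfield, Jr.,
\emph{Prime affine algebras of Gelfand-Kirillov dimension one},
J. Algebra {\bf 91} (1984), 386--389.

\bibitem[TZZ]{TZZ}
X. Tang, J.J. Zhang and X. Zhao,
\emph{Cancellation of Morita and skew types}, arXiv:2001.06709.

\end{thebibliography}

\end{document}
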